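\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\vk}{\varkappa}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Black holes with arbitrary conformal infinity]{Stationary Einstein-Maxwell black holes with a negative cosmological constant and arbitrary conformal infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

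\begin{abstract}
We prove that every stationary conformal boundary with compact sections, carrying any stationary Maxwell field with an electric potential, is the conformal infinity of regular black hole solutions of the Einstein-Maxwell equations with $\Lambda<0$. This holds in all space-time dimensions $n+1\ge4$ and for every positive surface gravity. No smallness, symmetry or non-degeneracy condition is imposed. The solutions include charged rotating black holes with the standard AdS boundary in all dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stationary solutions describe the equilibrium states of a theory. When the cosmological constant is negative such states can be driven from the conformal boundary, and the first question to settle is which boundary fields can occur.

Chru\'sciel and Delay~\cite{CD2} showed that a weak electric potential at infinity supports a non-singular static solution of the Einstein-Maxwell equations. Their work builds on~\cite{GL,Lee,ACD2,CD1}, and was extended with Klinger to stationary fields and to black holes~\cite{CDK3,CDK4}. These results are perturbative: the boundary metric has to be close to that of a non-degenerate static Einstein metric, and the Maxwell data have to be small. The non-perturbative results of~\cite{ACD} concern static vacuum metrics in dimension $3+1$. Numerical work such as~\cite{HR} points to a much larger set of solutions.

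We show here that, once a horizon is allowed, all these restrictions on the boundary fields can be removed.

Let $n\ge3$ and $\Lambda=-n(n-1)/2$. With the conventions of~\cite{CD2}, the field equations in space-time dimension $n+1$ read
\begin{equation}\label{EM}
\Ric(g)+ng=\mathcal S(g,F):=F\circ F-\frac{|F|^2}{2(n-1)}\,g\,,\qquad dF=0=\delta_gF\,,
\end{equation}
where $(F\circ F)_{ab}=F_{ac}F_b{}^c$ and $|F|^2=F_{ab}F^{ab}$. Let $\Sigma$ be a closed connected manifold of dimension $n-1$. By \emph{boundary data} we mean a Riemannian metric $\fh$, a one-form $\theta$, a function $\mu$ and a closed two-form $\cB$ on $\Sigma$, all smooth. They define on $\R\times\Sigma$ the conformal class and the Maxwell field
\begin{equation}\label{bdry}
\big[-(dt+\theta)^2+\fh\big]\,,\qquad d\big(\mu(dt+\theta)\big)+\cB\,.
\end{equation}
Every Lorentzian conformal class for which $X=\partial_t$ is a timelike symmetry has this form. So does every closed invariant two-form whose contraction with $X$ is exact. Replacing $(\mu,\cB)$ by $(\mu+c,\cB-c\,d\theta)$, with $c\in\R$, does not change \eqref{bdry}.

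A \emph{black hole with these data and with surface gravity $\kappa$} is a smooth $X$-invariant solution $(\mathbf g,F)$ of \eqref{EM} on $\R\times(1,\infty)_r\times\Sigma$, with $X$ timelike, such that:
\begin{enumerate}
\item the fields extend smoothly to a bifurcate Killing horizon of $X$ at $r=1$, with surface gravity $\kappa$ and bifurcation surface $\Sigma$;
\item $r^{-2}\mathbf g$ has a $C^1$ extension to $1/r=0$, where it induces the conformal class in \eqref{bdry};
\item $F-\cB$ has an invariant potential which is smooth at the horizon, and whose pull-back to the level sets of $r$ tends to $\mu(dt+\theta)$.
\end{enumerate}
Thus $\mu$ is the potential difference between infinity and the horizon. Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge3$, and let $(\fh,\theta,\mu,\cB)$ be arbitrary boundary data. There is a constant $C$ such that, for all $\kappa>0$ and $c\in\R$ with
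$$
\kappa(\kappa+|c|)\ge C\,,
$$
there exists a black hole with data $(\fh,\theta,\mu+c,\cB-c\,d\theta)$ and surface gravity $\kappa$. In particular the fields \eqref{bdry} are the boundary values of black holes of every positive surface gravity.
\end{theorem}

The existence of the potential $\mu$ is necessary. Indeed, $F(X,\cdot)$ is closed and vanishes on the bifurcation surface, so it is exact.

Theorem~\ref{main} follows from a quantitative statement. Define a function $\lambda>0$ on $\Sigma$ by
\begin{equation}\label{lambda}
n\lambda^2-2\kappa\lambda=\frac{(n-2)^2}{n-1}\,\mu^2\,,
\end{equation}
so that $\lambda$ is comparable to $\kappa+|\mu|$. Set $\vk=\kappa/\lambda$, $\nu=\mu/\lambda$, $\hat\fh=\lambda^2\fh$, and
$$
f=f_\nu(r)=r^2-r^{2-n}-\frac{n-2}{n-1}\,\nu^2r^{2-n}(1-r^{2-n})\,.
$$
The fields
\begin{equation}\label{ansatz}
\begin{split}
\mathbf g_0&=-\lambda^2f\,(dt+\theta)^2+\frac{dr^2}f+r^2\hat\fh\,,\\
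F_0&=d\big(\mu(1-r^{2-n})(dt+\theta)\big)+\cB
\end{split}
\end{equation}
describe a planar Reissner-Nordstr\"om-AdS black hole whose parameters vary along $\Sigma$. We call the data \emph{$\eps$-slow} if $\hat\fh$ has injectivity radius at least one and
\begin{equation}\label{slow}
\sum_{j=0}^4|\hat\nabla^jT|_{\hat\fh}\le\eps\sqrt\vk
\quad\text{for}\quad
T=\mathrm{Riem}(\hat\fh),\ \ d\log\lambda,\ \ \lambda^{-1}d\mu,\ \ \lambda\,d\theta,\ \ \cB\,.
\end{equation}

\begin{theorem}\label{quant}
There are constants $\eps_0,C>0$, depending only upon $n$, with the following property. For all $\kappa>0$ and all $\eps$-slow data with $\eps\le\eps_0$, there exists a black hole $(\mathbf g_0+h,F_0+da)$ with these data and with surface gravity $\kappa$. In the norm \eqref{norm} it satisfies $\|(h,a)\|_2\le C\eps$. In particular, in an orthonormal frame adapted to \eqref{ansatz},
\begin{equation}\label{weight}
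|h|+|a|\le C\eps\,w\,,\qquad w:=\frac1r\Big(\frac{\vk}{\vk+r-1}\Big)^{1/2}\,.
\end{equation}
It is the unique small solution in the gauge of Section~\ref{ssop}, and it inherits the symmetries of the data. It is static and purely electric if $\theta$ and $\cB$ vanish, and vacuum if $\mu$ and $\cB$ vanish.
\end{theorem}

The constants do not depend upon $\Sigma$, nor upon the distance $\vk$ from extremality. It is this uniformity that allows every $\kappa>0$ in Theorem~\ref{main}.

We note two consequences for the standard conformal boundary. For $n\ge4$ no analogue of the Kerr-Newman-AdS metric is known in closed form. The evidence for such solutions with large charge and rotation has been numerical or formal~\cite{KNR,BLLM}.

\begin{corollary}\label{KN}
Let $n\ge3$, and let $\Omega_i\in(-1,1)$, $1\le i\le\lfloor n/2\rfloor$. For all $\kappa>0$ and $c\in\R$ with $\kappa(\kappa+|c|)$ large enough, there is a black hole with the AdS conformal structure on $\R\times S^{n-1}$, with vanishing boundary Maxwell field, and with surface gravity $\kappa$, electric potential $c$ and angular velocities $\Omega_i$. It is invariant under $\R\times U(1)^{\lfloor n/2\rfloor}$.
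\end{corollary}

\begin{corollary}\label{shape}
Let $\fh_*$ be any metric on $S^2$. There is a sequence of static Einstein-Maxwell black holes in dimension $3+1$, with the AdS conformal structure at infinity and with $\kappa=1$, whose horizon metrics converge uniformly to $\fh_*$ after constant rescalings.
\end{corollary}

\begin{remark}
Our solutions always have a horizon, and they are either hot or highly charged. We make no claim about horizon-free solutions, about global uniqueness, or about $\kappa=0$, where singular horizons are expected~\cite{HKS}. We also do not study the complete asymptotic expansion at infinity.
\end{remark}

The ansatz \eqref{ansatz} is the leading term of the formal fluid/gravity expansion in equilibrium~\cite{BHMR,EHKY,Ban}; see~\cite{MST} for the near-extremal regime. Theorem~\ref{quant} shows that it approximates an exact solution. The use of complex metrics to construct stationary black holes is taken from~\cite{CDK4}, and the neutral planar black hole was used as a building block for Einstein metrics in~\cite{And}.

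The main point is to invert the linearised operator uniformly. This requires the absence of stationary modes on charged planar black holes and on all their degenerations. Non-degeneracy of neutral black holes was studied in~\cite{CDKnd} using master equations. For charged ones, the analysis of~\cite{KI} left the scalar sector open in higher dimensions (see also~\cite{JRR}). We use instead the identity \eqref{Jscalar}, which holds for all dimensions and charges. The isomorphism theorem is proved in Section~\ref{siso}, and the results above in Section~\ref{scon}.

\section{Definitions, notations and conventions}

Unless stated otherwise, constants depend only upon $n$. We put $p=n-2$ and fix the H\"older exponent $\alpha=1/2$.

\subsection{Complex metrics}\label{sscx}
By \eqref{lambda},
$$
2\vk=n-\frac{p^2\nu^2}{n-1}=f'_\nu(1)\,,\qquad\text{so that}\quad |\nu|<\nu_*:=\frac{\sqrt{n(n-1)}}p\,.
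$$
With $\rho=r-1$ we can write
\begin{equation}\label{fG}
f_\nu=\rho\big(2\vk+\rho\,G(r,\nu)\big)\,,
\end{equation}
where $G$ and all its $r\partial_r$ and $\partial_\nu$ derivatives are bounded for $r\ge1$, $|\nu|\le\nu_*$. We have $f_\nu>0$ for $r>1$, $G(1,\pm\nu_*)=n(n-1)$ and $G\to1$ at infinity. Hence $f_\nu$ is uniformly comparable to $\rho(\vk+\rho)$.

Let $M=\R^2\times\Sigma$, with coordinates $Z=\sqrt\rho\,(\cos\kappa\tau,\sin\kappa\tau)$ on $\R^2$. By \eqref{fG} the fields
$$
\bar g=\lambda^2f\,d\tau^2+\frac{dr^2}f+r^2\hat\fh\,,\qquad \bar A=-i\mu(1-r^{2-n})\,d\tau
$$
are smooth on $M$. The metric $\bar g$ is real and asymptotically hyperbolic. All fields on $M$ will be complex-valued and invariant under $\partial_\tau$.

Let $\cT_\theta$ be the bundle map $Y\mapsto Y+i\theta(Y)\partial_\tau$ of $TM\otimes\mathbb C$, so that $\cT_\theta^*d\tau=d\tau+i\theta$. Set
$$
g_0=\cT_\theta^*\bar g\,,\qquad F_0=d(\cT_\theta^*\bar A)+\cB\,.
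$$
These fields become \eqref{ansatz} under the substitution $\tau=it$.

We have $\cT_\theta\cT_{\theta'}=\cT_{\theta+\theta'}$. Moreover, on invariant fields, $\cT_{d\psi}^*$ commutes with all natural differential operators. To see this, replace $i$ by a real number $s$. The map is then the pull-back by the diffeomorphism $\tau\mapsto\tau+s\psi$, and the resulting identities are polynomial in $s$. We may therefore replace $\theta$ locally by any $\theta_1$ with $d\theta_1=d\theta$. \emph{All local estimates below are made after this replacement}, with the small $\theta_1$ of Lemma~\ref{freeze}. The operators are then elliptic, even when $\theta$ is large.

\subsection{The models}
A \emph{model} is one of the following solutions of \eqref{EM}, with $\rho\in(0,\infty)$ and $x\in\R^{n-1}$:
$$
g=f\,d\tau^2+\frac{d\rho^2}f+r^2|dx|^2\,,\qquad F=-iE\,d\rho\wedge d\tau\,.
$$
Each comes with a weight $w$, which matters only up to bounded factors.
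\begin{center}
\begin{tabular}{clllc}
 & $r$ & $f$ & $E$ & $w$\\[2pt]
(i) & $1+\rho$ & $f_\nu(r)$, $|\nu|<\nu_*$ & $p\nu r^{1-n}$ & $r^{-3/2}$\\
(ii) & $1+\rho$ & $f_\nu(r)$, $|\nu|=\nu_*$ & $p\nu r^{1-n}$ & $\rho^{-1/2}r^{-1}$\\
(iii) & $1$ & $2\rho+n(n-1)\rho^2$ & $\pm\sqrt{n(n-1)}$ & $(1+\rho)^{-1/2}$\\
(iv) & $1$ & $n(n-1)\rho^2$ & $\pm\sqrt{n(n-1)}$ & $\rho^{-1/2}$\\
(v) & $\rho$ & $\rho^2$ & $0$ & $\rho^{-3/2}$
\end{tabular}
\end{center}
In (i) and (iii), $\tau$ is periodic and the \emph{horizon} $\rho=0$ is added as a smooth axis. The end $\rho\to\infty$ of (i), (ii) and (v) is a \emph{conformal end}. The end $\rho\to0$ of (ii), the end $\rho\to\infty$ of (iii) and both ends of (iv) are \emph{throat ends}.

A prime denotes $d/d\rho$, and we write
$$
R=r^{n-1}\,,\quad Q=RE\,,\quad\eta=\frac{E^2}{n-1}\,,\quad v=\frac{f'}{2f}\,,\quad b=\frac{r'}r\,.
$$
On every model $Q$ is constant, $\eta\le n$, and $v\sqrt f$ is bounded below by a positive constant. The eigenvalues of the Ricci tensor are $-n-p\eta$ and $-n+\eta$, so $\Ric\le0$.

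\begin{lemma}\label{limits}
Consider a sequence of pointed models of type {\rm(i)}, with the weights \eqref{weight}, or a sequence of base points in a fixed model. Normalise the weights to be one at the base points. Then a subsequence converges smoothly, with its Maxwell fields and weights, to a model.
\end{lemma}

\begin{proof}
Take the first case, with base points at $\rho_j$, and pass to a subsequence. If $\rho_j\to\infty$, we rescale $r$, $\tau$ and $x$ and obtain (v). If $\rho_j$ is bounded and $\vk_j\not\to0$, we obtain (i). If $\vk_j\to0$ and $\rho_j$ has a positive limit, we obtain (ii). If both tend to zero, we use \eqref{fG} and rescale $\rho$ by $\vk_j$ or by $\rho_j$. This gives (iii) if $\rho_j/\vk_j$ is bounded, and (iv) if it tends to infinity. For a fixed model, the same rescalings give (iv) or (v) when the base points go to an end.
\end{proof}

In particular the models of type (i) have uniformly bounded geometry.

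\begin{lemma}\label{freeze}
Let $\ell\ge1$, and consider $\eps$-slow data with $\eps$ small in terms of $\ell$. Let $q=(Z_0,x_0)\in M$ and $\eps_q=\eps\sqrt{\vk(x_0)}$. Pull the data back by the exponential map of $\hat\fh$ at $x_0$, and replace $\theta$ by the radial primitive $\theta_1$ of $d\theta$. Let $(g_\nu,F_\nu)$ be the model {\rm(i)} with $\nu=\nu(x_0)$ and time coordinate $\lambda(x_0)\tau$. Then, on the $g_\nu$-ball of radius $\ell$ about $q$,
$$
|\bar g-g_\nu|_{C^3}+|\cT_{\theta_1}-\mathrm{Id}|_{C^3}+r^2|F_0-F_\nu|_{C^2}\le C(\ell)\,\eps_q\,.
$$
\end{lemma}

\begin{proof}
The ball lies over $\{|x|\le\ell\}$, and $r$ varies on it by a bounded factor. By \eqref{slow} the quantities
$$
\hat\fh-|dx|^2\,,\quad\frac{\lambda}{\lambda(x_0)}-1\,,\quad\frac{\vk}{\vk(x_0)}-1\,,\quad\nu-\nu(x_0)\,,\quad\lambda\theta_1
$$
are $O(\eps_q)$ there, with three derivatives. By \eqref{fG}, so is $f_{\nu(x)}/f_{\nu(x_0)}-1$. Near the axis we use the coordinates $Z/\sqrt{\vk(x_0)}$, in which \eqref{fG} shows that the coefficients of $\bar g$ are uniformly smooth functions of these quantities. This gives the first bound. The second follows because $\partial_\tau/(\lambda r)$ is bounded with its derivatives. Finally,
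$$
F_0=-ip\mu r^{1-n}dr\wedge(d\tau+i\theta_1)+(1-r^{2-n})\big(-i\,d\mu\wedge(d\tau+i\theta_1)+\mu\,d\theta\big)+\cB\,.
$$
The first term differs from $F_\nu$ by $O(\eps_qr^{1-n})$. The others are $O(\eps_qr^{-2})$, by \eqref{slow} and the bound $1-r^{2-n}\le C\sqrt f/r$.
\end{proof}

\subsection{Function spaces and operators}\label{ssop}
Let $C^{m,\alpha}_w$ be the space of invariant fields $\Phi$ on $M$ for which
\begin{equation}\label{norm}
\|\Phi\|_m=\sup_{q\in M}\ w(q)^{-1}\,\|\cT_{-\theta}^*\Phi\|_{C^{m,\alpha}(B_1(q),\bar g)}
\end{equation}
is finite. The weight satisfies $w\le1$, and it varies by a bounded factor on unit balls. Hence products are bounded in these norms, with uniform constants.

Let $\Phi=(h,a)$ consist of a symmetric two-tensor and a one-form. Put $g=g_0+h$, $F=F_0+da$ and
$$
\zeta^c=g^{ab}\big(\Gamma(g)-\Gamma(g_0)\big)^c_{ab}\,,\qquad\chi=\delta_{g_0}a\,.
$$
We use the usual harmonic-map and Lorenz gauge fixing:
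\begin{equation}\label{modified}
\cE(\Phi):=\big(\Ric(g)+ng-\mathcal S(g,F)-\tfrac12\cL_\zeta g\,,\ \ \delta_gF+d\chi\big)\,.
\end{equation}
The derivative of $\cE$ at zero is
\begin{equation}\label{L}
L(h,a)=\big(\tfrac12(\Delta_L+2n)h\,,\ \Delta_Ha\big)+\dots\,,
\end{equation}
where $\Delta_L$ and $\Delta_H$ are the Lichnerowicz and Hodge Laplacians of $g_0$. The omitted terms have order at most one, and each contains a factor $F_0$ or $\nabla F_0$. We also need
$$
P_0=\nabla^*\nabla\ \text{ on functions},\qquad P_1=\nabla^*\nabla-\Ric\ \text{ on one-forms}.
$$
The same letters denote the corresponding operators of a model.

We use the following result of Lee~\cite[Theorem~C, Propositions~D and~F]{Lee}. On a real asymptotically hyperbolic manifold of dimension $n+1\ge4$, the operators $\Delta_L+2n$ and $\Delta_H$ (on one-forms) have no characteristic exponent $\delta$ with $1<\operatorname{Re}\delta<n-1$. For real $\delta$ in this range they are Fredholm of index zero from $r^{-\delta}C^{2,\alpha}$ to $r^{-\delta}C^{0,\alpha}$, and their kernels are their $L^2$-kernels.

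\section{Isomorphism theorems}\label{siso}

A field on a model is \emph{admissible} if it is smooth, invariant under $\partial_\tau$, and $O(w)$. By interior estimates, all derivatives of an admissible solution of $L$, $P_0$ or $P_1$ are $O(w)$. A \emph{mode} is an invariant field whose dependence upon $x$ is $e^{ik\cdot x}$, with $k\in\R^{n-1}$.

\subsection{Modes of functions and one-forms}

\begin{lemma}\label{ghost}
On any model, a mode $\varphi$ which solves $P_0\varphi=0$ or $P_1\varphi=0$ for $\rho>0$, and which satisfies $|\varphi|\le C(1+r)w$, vanishes.
\end{lemma}

\begin{proof}
Since $\Ric\le0$, Kato's inequality shows that $|\varphi|$ is subharmonic. It depends only upon $\rho$, so it is a convex function of
$$
\varsigma=\int_\rho^\infty\frac{d\rho}{Rf}\in(0,\infty)\,.
$$
It tends to zero as $\varsigma\to0$. As $\varsigma\to\infty$ it is bounded if there is a horizon, and it is $O(\varsigma^{1/2})$ otherwise. A non-negative convex function with these properties is zero.
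\end{proof}

\subsection{Modes of the coupled system}

\begin{proposition}\label{modes}
On any model, an admissible mode $\Phi=(h,a)$ with $L\Phi=0$ vanishes.
\end{proposition}

\begin{proof}
\emph{Step 1: the gauge conditions.} The divergence of the second component of $L\Phi=0$ gives $P_0(\delta a)=0$. So $\delta a=0$ by Lemma~\ref{ghost}, and the linearised Maxwell equations hold. The linearised Bianchi identity then shows that $\nabla^ah_{ab}-\frac12\nabla_b\operatorname{Tr}h$ is in the kernel of $P_1$, so it vanishes too. Thus $\Phi$ solves the linearisation of \eqref{EM}.

\emph{Step 2: asymptotics.} In an orthonormal frame, $L\Phi=0$ is a system of ordinary differential equations. At a conformal end it has a regular singular point, with the characteristic exponents of Section~\ref{ssop}. Since $\Phi=O(r^{-3/2})$, it follows that
\begin{equation}\label{decay}
|\Phi|+|\nabla\Phi|=O(r^{1-n+\delta})\quad\text{for every }\delta>0\,.
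\end{equation}
On the model (v) with $k=0$ the system is of Euler type, and no exponent has real part $3/2$, so $\Phi=0$. We exclude this case from now on. On (v) with $k\ne0$, the bounds on the $x$-derivatives of $\Phi$ show that it decays faster than any power of $\rho$ as $\rho\to0$.

\emph{Step 3: decomposition.} We use Lorentzian notation, $\tau=it$. We write the flat coordinates as $(x,y)\in\R\times\R^p$, with the wave vector along $x$. The equations are invariant under $O(p)$ and under $(t,F)\mapsto(-t,-F)$. For $k\ne0$ they therefore split into the following sectors.

(a) \emph{The trace-free part of $h_{yy'}$.} Its mixed components are harmonic functions, so they vanish by Lemma~\ref{ghost}.

(b) \emph{The components $h_{\rho y}$ and $h_{xy}$.} These replace $dy$ by $dy+\vartheta$, where $\vartheta$ is a one-form in $(\rho,x)$. A Killing vector $\xi$ satisfies $\delta d\xi^\flat=2\Ric(\xi,\cdot)$. For $\xi=\partial_y$, the $\rho$-component of this identity gives $\partial_x(d\vartheta)_{\rho x}=0$. Hence $d\vartheta=0$, and the perturbation is pure gauge.

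(c) \emph{The components $h_{t\rho}$, $h_{tx}$, $a_\rho$ and $a_x$.} These replace $dt$ by $dt+\vartheta$, and $F$ by $E\,d\rho\wedge(dt+\vartheta)+H\,d\rho\wedge dx$. The $\rho$-component of the Maxwell equation gives $\partial_xH=0$. The identity in (b), with $\xi=\partial_t$, gives $\partial_x(d\vartheta)_{\rho x}=0$. So this perturbation is pure gauge as well.

(d) \emph{The components $h_{ty}=r^2\beta$ and $a_y=z$.} The $y$-component of the Maxwell equation and the $ty$ Einstein equation read
$$
\Big(\frac{Rf}{r^2}z'\Big)'-\frac{k^2R}{r^4}z=-Q\beta'\,,\qquad(Rr^2\beta')'-\frac{k^2R}f\beta=-2Qz'\,.
$$
The coefficients are real, so we may take $z$ and $\beta$ real. Then
\begin{equation}\label{Jvector}
\begin{split}
\cJ&:=2Rr^{-2}fzz'+Rr^2\beta\beta'+2Qz\beta\,,\\
\cJ'&=2Rr^{-2}fz'^2+Rr^2\beta'^2+k^2R\big(2r^{-4}z^2+f^{-1}\beta^2\big)\,.
\end{split}
\end{equation}

(e) \emph{The remaining components.} We remove $h_{tt}$ by the gauge vector $-(h_{tt}/f')\partial_\rho$. This vector is smooth at a horizon, and it is admissible because $v\sqrt f$ is bounded below. The resulting perturbation is thus admissible and satisfies the estimates of Step~2. We then remove $h_{\rho x}$ by a gauge vector along $\partial_x$. This alters only $h_{\rho x}$ and $h_{xx}$, for which we need no bounds. What is left is the linearisation of
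\begin{equation}\label{scalarform}
-f\,dt^2+e^{2A}\frac{d\rho^2}f+r^2\big(e^{2B}dx^2+e^{2\omega}|dy|^2\big)\,,\qquad a=u\,dt\,.
\end{equation}
Appendix~\ref{app} gives, for $\omega$ and $u$ real, the identity
\begin{equation}\label{Jscalar}
\begin{split}
\cJ&:=p\,\omega\,(\Gamma\omega'+Q\gamma u'+\Theta u)+u\,(Ru'-pQ\gamma\omega')\,,\\
\cJ'&=p\Gamma(\omega'^2+K\omega^2)+R(u'^2+Ku^2)+2\Theta Eu^2/f\,.
\end{split}
\end{equation}
Here $K=k^2/(r^2f)$ and
\begin{equation}\label{coeff}
\gamma=\frac1{v+pb}\,,\qquad\Theta=n(p+1)\frac{Q\gamma^2}f\,,\qquad\Gamma=(p+1)R\,(f-np\gamma^2)\,.
\end{equation}
We have $\Theta E\ge0$. It is shown in the appendix that $\Gamma>0$.

For $k=0$ we decompose under $O(n-1)$ instead. The gauge conditions of Step~1 say that $Rfh_{\rho i}$, $Rfh_{\rho t}$ and $Rfa_\rho$ are constant. Unless the constants vanish, this gives $|\Phi|\ge c/\sqrt f$ as $\rho\to0$, which is not admissible. The trace-free part of $h_{ij}$ is treated as in (a), and $(h_{ti},a_i)$ as in (d). The rest is of the form \eqref{scalarform} with $B=\omega$, and \eqref{Jscalar} still holds by the appendix.

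\emph{Step 4: the boundary terms.} We claim that in (d) and (e), $\cJ$ tends to zero at both ends.

At a horizon the functions $\omega,u,z,\beta$ are smooth in $\rho$, and $u,\beta,f,\gamma,\Gamma$ vanish, while $\Theta$ is bounded. So $\cJ\to0$.

Elsewhere $\gamma\le C\sqrt f$, $|\Theta|\le C$ and $\Gamma\le CRf$. Hence $\cJ$ is bounded by $CR\sqrt f$ times the square of the $C^1$-norm of the perturbation. By Step~2 this tends to zero at a conformal end, and at the inner end of (v).

At a throat end $R\sqrt f\,w^2$ is bounded. So $\cJ$ is bounded, and $\cJ'\ge0$ is integrable. In case (e) we have $\Gamma/f\to1$, so that $\rho^2\omega'^2+u'^2$ is integrable. Put $s=\log\rho$, and consider the bounded functions $\tilde\omega=\rho^{1/2}\omega$ and $\tilde u=\rho^{-1/2}u$. Then
$$
\partial_s\tilde\omega-\tfrac12\tilde\omega\quad\text{and}\quad\partial_s\tilde u+\tfrac12\tilde u
$$
are in $L^2(ds)$ near the end. When the squares are expanded, the cross terms are derivatives of bounded functions. Therefore $\tilde\omega$ and $\tilde u$ are in $H^1$, and they tend to zero. Every term of $\cJ$ is one of these two functions times a bounded factor, so $\cJ\to0$. Case (d) is the same, with $(z,\beta)$ in place of $(\omega,u)$.

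It follows that $\cJ\equiv0$, and so $\omega,u,z,\beta$ are constant in $\rho$. But $\omega$ and $z$ tend to zero as $\rho\to\infty$, while $u$ and $\beta$ tend to zero as $\rho\to0$. Thus all four vanish. Equations \eqref{s4} and \eqref{s1} now give $A=0$ and $B'=0$. If $k\ne0$ a constant $B$ is pure gauge, and if $k=0$ then $B=\omega=0$.

\emph{Step 5: the gauge modes.} We have shown that
$$
h=\cL_\xi g\,,\qquad a=F(\xi,\cdot)+d\psi
$$
for $\rho>0$, with modes $\xi$ and $\psi$. If $k=0$, then $\xi$ is the admissible vector of (e), and $\psi=0$. If $k\ne0$, we have
$$
h_{tt}=-f'\xi^\rho\,,\quad h_{xt}=ik\xi_t\,,\quad h_{xy}=ik\xi_y\,,\quad h_{xx}=2ik\xi_x+2rr'\xi^\rho\,,
$$
whence $|\xi|\le C(1+r)w$. The gauge condition on $h$ reads $P_1\xi^\flat=0$, so $\xi=0$ by Lemma~\ref{ghost}. For $k\neq0$ we then have $ik\psi=a_x$ and $P_0\psi=0$, and the same lemma gives $\psi=0$.
\end{proof}

\subsection{A Liouville theorem}

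We pass from modes to general solutions by a variant of Beurling's argument on the spectrum of a bounded function.

\begin{proposition}\label{liouville}
On any model, the operators $L$, $P_0$ and $P_1$ have no non-zero admissible solutions.
\end{proposition}

\begin{proof}
Let $\Phi\ne0$ be such a solution. For fixed $\rho$ its components are bounded functions of $x$. If all their Fourier transforms are supported at the origin, then $\Phi$ is independent of $x$. It is then a mode, and this has been excluded.

Otherwise, choose $k\ne0$ in the support of one of the transforms. Convolving in $x$ with suitable Schwartz functions, we obtain non-zero admissible solutions $\Phi_j$ whose transforms are supported in $\{|k'-k|\le|k|/2j\}$. Normalise them by $\sup|\Phi_j|/w=1$. Choose points $q_j$ where $|\Phi_j|\ge w/2$; after translations, these lie over $x=0$. Bernstein's inequalities and interior estimates give
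$$
|\partial_x(e^{-ik\cdot x}\Phi_j)|\le Cw/j\,,\qquad|\Phi_j|\le C\sup_x|\partial_x\Phi_j|\le Crw\,,
$$
with $C$ independent of $j$. The second bound shows that $r(q_j)$ stays away from zero.

By Lemma~\ref{limits}, a subsequence of $\Phi_j/w(q_j)$ converges to a non-zero admissible solution on a model. By the first bound, the limit is a mode, with wave vector $\lim k/r(q_j)$. This contradicts Lemma~\ref{ghost} or Proposition~\ref{modes}.
\end{proof}

\subsection{A uniform isomorphism}

\begin{theorem}\label{iso}
There are constants $\eps_1,C>0$ such that, for all $\kappa>0$ and all $\eps_1$-slow data,
\begin{equation}\label{est}
\|\Phi\|_2\le C\|P\Phi\|_0\quad\text{for all }\Phi\in C^{2,\alpha}_w\text{ and }P=L,\,P_0,\,P_1\,.
\end{equation}
Moreover $L:C^{2,\alpha}_w\to C^{0,\alpha}_w$ is an isomorphism.
\end{theorem}

\begin{proof}
By Lemma~\ref{freeze} and Schauder estimates,
$$
\|\Phi\|_2\le C\big(\|P\Phi\|_0+\sup|\cT_{-\theta}^*\Phi|/w\big)\,.
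$$
Suppose that \eqref{est} fails. Then there are $\eps_j$-slow data with $\eps_j\to0$, and fields $\Phi_j$, for which this supremum equals one and $\|P\Phi_j\|_0\to0$. Choose points $q_j$ at which the supremum is attained up to a factor two. By Lemmas~\ref{freeze} and~\ref{limits}, a subsequence of $\Phi_j/w(q_j)$ converges in $C^2_{\mathrm{loc}}$ to a non-zero admissible solution on a model. This contradicts Proposition~\ref{liouville}.

To prove surjectivity, replace $\theta$ by $s\theta$, with $s\in[0,1]$. The data remain $\eps_1$-slow, so \eqref{est} holds for all $s$. If we identify the spaces by $\cT^*_{s\theta}$, the operators are norm-continuous in $s$. It thus suffices to treat $\theta=0$.

In that case $g_0=\bar g$ is real and asymptotically hyperbolic, and, the data being fixed, $w$ is comparable to $r^{-3/2}$. As $1<3/2<n-1$, the first term of \eqref{L} is Fredholm of index zero by Lee's theorem. By self-adjointness its range is the annihilator of its $L^2$-kernel. It commutes with rotations, so its index on invariant fields is also zero. The omitted terms in \eqref{L} have lower order and decaying coefficients, and are therefore compact. Hence $L$ has index zero. It is injective by \eqref{est}.
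\end{proof}

\section{The equations}

\subsection{The error term}

\begin{lemma}\label{error}
For $\eps$-slow data with $\eps$ small, $\|\cE(0)\|_0\le C\eps$.
\end{lemma}

\begin{proof}
We have $w\ge c\sqrt\vk\,r^{-3/2}$. So it is enough to bound $\cE(0)$ by $C\eps_qr^{-2}$ in $C^1$ on each unit ball $B_1(q)$. For bounded $r$ this follows from Lemma~\ref{freeze}, because the models solve \eqref{EM}.

For large $r$ write $g_0=g_\infty+e$, where
$$
g_\infty=\frac{dr^2}{r^2}+r^2g_\partial\,,\qquad g_\partial=\lambda^2(d\tau+i\theta_1)^2+\hat\fh\,.
$$
Then $\Ric(g_\infty)+ng_\infty=\Ric(g_\partial)$, which is $O(\eps_qr^{-2})$ in the $\bar g$-norm by \eqref{slow}. The remainder of $\cE(0)$ is a smooth function of the jets of $(g_\infty,e,F_0)$ which vanishes when $e$ and $F_0$ do. It also vanishes for the model at $q$. Now $e$ and $F_0$ are $O(r^{-2})$ and differ from their model values by $O(\eps_qr^{-2})$, while $g_\infty$ differs from its model value by $O(\eps_q)$. The mean value theorem gives the required bound.
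\end{proof}

\subsection{The modified equation}

\begin{proposition}\label{gauge}
Let the data be $\eps_1$-slow, and let $\cE(\Phi)=0$ with $\|\Phi\|_2$ sufficiently small. Then $\Phi$ is smooth, $\chi$ and $\zeta$ vanish, and $(g,F)$ solves \eqref{EM}.
\end{proposition}

\begin{proof}
Smoothness follows from elliptic regularity. The operators $P_0$ and $P_1$ of $g$ differ from those of $g_0$ by $O(\|\Phi\|_2)$ in operator norm, so they also satisfy \eqref{est}.

Applying $\delta_g$ to the second component of \eqref{modified} gives $P_0\chi=0$. Now $\chi$ is in $C^{1,\alpha}_w$, and hence in $C^{2,\alpha}_w$ by Schauder estimates. So $\chi=0$, and the Maxwell equations hold. Consequently
$$
\mathcal S-\tfrac12(\operatorname{Tr}\mathcal S)\,g=F\circ F-\tfrac14|F|^2g
$$
is divergence-free. The Bianchi identity, applied to the first component of \eqref{modified}, gives $P_1\zeta^\flat=0$. As before, $\zeta=0$.
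\end{proof}

\section{The construction}\label{scon}

\noindent{\sc Proof of Theorem~\ref{quant}:}
Write $\cE(\Phi)=\cE(0)+L\Phi+\mathcal N(\Phi)$. The background fields are uniformly bounded and $w\le1$. So, for small $\Phi$ and $\Psi$,
$$
\|\mathcal N(\Phi)-\mathcal N(\Psi)\|_0\le C\big(\|\Phi\|_2+\|\Psi\|_2\big)\|\Phi-\Psi\|_2\,.
$$
By Theorem~\ref{iso} and Lemma~\ref{error}, for small $\eps$ the map $\Phi\mapsto-L^{-1}(\cE(0)+\mathcal N(\Phi))$ is a contraction of a ball of $C^{2,\alpha}_w$ whose radius depends only upon $n$. Its fixed point satisfies $\|\Phi\|_2\le C\eps$. By Proposition~\ref{gauge} it gives a smooth solution of \eqref{EM}.

The fixed point is unique in the ball, so it is invariant under every symmetry of the problem. This includes the diffeomorphisms of $\Sigma$ which preserve the data. Let $\iota$ be the reflection $\tau\mapsto-\tau$. If $\theta$ and $\cB$ vanish, then $(h,a)\mapsto(\iota^*h,-\iota^*a)$ is a symmetry, and the solution is static and purely electric. If $\mu$ and $\cB$ vanish, then $(h,a)\mapsto(h,-a)$ is a symmetry, and $a=0$. In all cases $\Phi\mapsto\overline{\iota^*\Phi}$ is a symmetry, so that
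\begin{equation}\label{real}
\overline{\iota^*g}=g\,,\qquad\overline{\iota^*a}=a\,.
\end{equation}

We now return to Lorentzian signature. A smooth rotation-invariant one-form or symmetric two-tensor on $M$ can be written in terms of
$$
d\rho\,,\qquad\varpi=Z_1dZ_2-Z_2dZ_1\,,\qquad dZ_1^2+dZ_2^2\,,\qquad dx^i\,,
$$
with coefficients which are smooth functions of $(\rho,x)$. By \eqref{real}, the coefficients of the terms which are odd in $\varpi$ can be taken imaginary, and the others real. The same holds for $\cT_\theta^*\bar A$. Substitute $Z_1=Y_1$ and $Z_2=iY_2$, so that
$$
\rho=Y_1^2-Y_2^2\,,\qquad\varpi=i(Y_1dY_2-Y_2dY_1)\,.
$$
We obtain real fields $(\mathbf g,F)$ which are smooth on $\{Y_1^2\ge Y_2^2\}\times\Sigma$, up to its boundary. The metric $\mathbf g$ is non-degenerate there, because its determinant depends only upon $(\rho,x)$ and agrees with that of $g$ up to sign.

On the wedge $Y=\sqrt\rho\,(\cosh\kappa t,\sinh\kappa t)$ the substitution is $\tau=it$. Thus \eqref{EM} holds there, and the fields differ from \eqref{ansatz} as in \eqref{weight}. In particular $\mathbf g$ is Lorentzian and $X$ is timelike for $\rho>0$. The Killing vector $X=\kappa(Y_1\partial_{Y_2}+Y_2\partial_{Y_1})$ generates boosts. Hence $\{\rho=0\}$ is a bifurcate Killing horizon with surface gravity $\kappa$.

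Finally, $h$, $\nabla h$ and $a$ are $O(r^{-3/2})$. In coordinates $(t,1/r,x)$, the components of $r^{-2}h$, their first derivatives, and the tangential components of $a$ are therefore $O(r^{-1/2})$. This gives the conditions at infinity.
\qed

\begin{remark}
If $|\theta|_\fh<1$, so that $t$ is a time function on the boundary, then $t$ is a time function on the exterior region as soon as $C\eps<1-\max|\theta|_\fh^2$. This follows from \eqref{weight} and $f<r^2$. The exterior then contains no closed causal curves.
\end{remark}

It remains to produce slow data.

\begin{lemma}\label{criterion}
Fix $\fh$, $\theta$ and $N>0$, and let $\lambda_0=\min_\Sigma\lambda$. Suppose that
$$
\|d\mu\|_{C^5(\fh)}+\|\cB\|_{C^4(\fh)}\le N\lambda_0\,.
$$
If $\kappa\lambda_0$ is large, then the data are $\eps$-slow with $\eps=C(\fh,\theta,N)(\kappa\lambda_0)^{-1/2}$.
\end{lemma}

\begin{proof}
By \eqref{lambda}, $\lambda$ is a smooth function of $(\kappa,\mu)\ne0$, homogeneous of degree one. Hence $\log(\lambda/\lambda_0)$ is bounded in $C^6(\fh)$, and the metrics $\lambda_0^{-2}\hat\fh$ have uniformly bounded geometry. Also $\lambda_0^2\ge2\kappa\lambda_0/n$ is large, which gives the bound on the injectivity radius. By scaling, each term in \eqref{slow} is $O(\lambda_0^{-1})$, whereas $\vk\ge c\kappa/\lambda_0$.
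\end{proof}

\noindent{\sc Proof of Theorem~\ref{main}:}
If $\kappa(\kappa+|c|)$ is large, so is $\kappa+|c|$. For the data $(\fh,\theta,\mu+c,\cB-c\,d\theta)$, the number $\lambda_0$ is then comparable to $\kappa+|c|$. So Lemma~\ref{criterion} applies with $N$ independent of $\kappa$ and $c$. Theorem~\ref{quant} gives the result.
\qed

\medskip
\noindent{\sc Proof of Corollary~\ref{KN}:}
On the Einstein cylinder $\R_T\times S^{n-1}$, the Killing vector $X=\partial_T+\sum\Omega_i\partial_{\phi_i}$ is timelike. Pass to co-rotating coordinates, and divide the metric by $|g(X,X)|$. It then has the form \eqref{bdry}, with $\fh$ and $\theta$ invariant under the $\partial_{\phi_i}$. Apply Theorem~\ref{main} with $\mu=0$ and $\cB=0$. By Theorem~\ref{quant} the $\partial_{\phi_i}$ extend to Killing vectors, and hence so does $\partial_T$. The horizon is generated by $X$.
\qed

\medskip
\noindent{\sc Proof of Corollary~\ref{shape}:}
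By uniformisation we may assume that $\fh_*=\mu_0^2\fh$, with $\fh$ round and $\mu_0>0$. Take $\kappa=1$, $\mu=c\mu_0$, $\theta=0$ and $\cB=0$, and let $c\to\infty$. Lemma~\ref{criterion} applies with $\eps\to0$. By \eqref{weight} the horizon metric is $(1+O(\eps))\lambda^2\fh$. By \eqref{lambda}, $6\lambda^2/c^2$ tends uniformly to $\mu_0^2$.
\qed

\appendix
\section{Static scalar perturbations of the models}\label{app}

We prove \eqref{Jscalar}. Consider a metric $-V^2dt^2+g_2+W^2|dy|^2$, with $g_2$ a diagonal metric in $(\rho,x)$, and let $F=d(U\,dt)$. All fields depend only upon $(\rho,x)$. Put $\eta=|dU|^2/((p+1)V^2)$. Equations \eqref{EM} imply
\begin{equation}\label{exact}
\begin{gathered}
\Box\log V=n+p\eta\,,\qquad\Box\log W=n-\eta\,,\qquad\nabla^a(V^{-2}\nabla_aU)=0\,,\\
V^{-1}\nabla_\rho\nabla_xV+p\,W^{-1}\nabla_\rho\nabla_xW=V^{-2}\partial_\rho U\,\partial_xU\,.
\end{gathered}
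\end{equation}
The first line uses space-time derivatives, and the second those of $g_2$. On a model $V^2=f$, $W=r$ and $U'=E$, so that
\begin{equation}\label{bg}
b'=-b^2\,,\qquad(Rfv)'=R(n+p\eta)\,,\qquad fb(2v+pb)=n-\eta\,.
\end{equation}

\subsection{The linearised equations}
For the perturbation \eqref{scalarform} put
$$
\sigma=(B+p\omega-A)'\,,\qquad j=\frac{Eu'}{p+1}\,.
$$
The variation of $\eta$ is $2j-2\eta A$. For a fixed function $\varphi(\rho)$, the variation of $\Box\varphi$ is $f\varphi'\sigma-2A\Box\varphi$. Hence \eqref{exact} gives
\begin{align}
fv\sigma&=2nA+2pj\,,\label{s1}\\
R^{-1}(Rf\omega')'-fK\omega&=2nA-2j-fb\sigma\,,\label{s2}\\
(Ru')'-KRu&=-Q\sigma\,,\label{s3}\\
A&=\gamma\,(p\omega'-Eu/f)\,.\label{s4}
\end{align}
The last equation comes from the second line of \eqref{exact} after division by $ik$, so it requires a separate argument when $k=0$.

Put $D=v+pb=1/\gamma$. By \eqref{bg},
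\begin{equation}\label{RfD}
(RfD)'=n(p+1)R\,.
\end{equation}
Let $k=0$ and $B=\omega$. Equations \eqref{s1}, \eqref{s2} and \eqref{RfD} give
$$
\big(R(fDA-pf\omega'+Eu)\big)'=(p+1)R\,(fD\omega'-nA+j)\,.
$$
The right-hand side vanishes by the $\rho\rho$ constraint, which reads $fD\omega'=nA-j$. So $R(fDA-pf\omega'+Eu)$ is constant. At a horizon, smoothness and $h_{tt}=0$ force $A=u=0$, so the constant is zero. At an inner throat end it is $O(\sqrt f\,w)=O(\rho^{1/2})$, and is again zero. This proves \eqref{s4} in all the cases used in Proposition~\ref{modes}.

\subsection{The identity}
Let $\Xi=v(v-b)-E^2/f$. From \eqref{bg} we find $D'=-\Xi-vD$, that is, $(\gamma^2/f)'=2\gamma\,\Xi\,\gamma^2/f$. We also find $fD^2-np=fv^2-p\eta$. Together with \eqref{RfD}, these give the following relations for the coefficients \eqref{coeff}:
\begin{equation}\label{rel}
\begin{gathered}
\gamma'=\gamma\big(2v+(p+1)b\big)-n(p+1)\gamma^2/f\,,\qquad\Theta'=2\gamma\,\Xi\,\Theta\,,\\
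\Gamma=R\gamma^2\big((p+1)fv^2-pE^2\big)\,,\qquad Rf\Big(\frac\Gamma{Rf}\Big)'=-2np(p+1)R\gamma^3\Xi\,.
\end{gathered}
\end{equation}
We claim that
\begin{align}
(\Gamma\omega'+Q\gamma u'+\Theta u)'&=K(\Gamma\omega+Q\gamma u)\,,\label{I}\\
(Ru'-pQ\gamma\omega')'&=K(Ru-pQ\gamma\omega)-\Theta\,(p\omega'-2Eu/f)\,.\label{II}
\end{align}

For \eqref{II}, we use \eqref{s2}, \eqref{s3} and the formula for $\gamma'$, and then \eqref{s1}:
\begin{align*}
(Ru'-pQ\gamma\omega')'-K(Ru-pQ\gamma\omega)&=p\Theta\omega'-Q\gamma v\sigma-2pQ\gamma(nA-j)/f\\
&=p\Theta\omega'-2n(p+1)Q\gamma A/f\,.
\end{align*}
Equation \eqref{s4} now gives \eqref{II}.

For \eqref{I}, the difference of the two sides equals
$$
Rf\Big(\frac\Gamma{Rf}\Big)'\omega'+\Gamma\Big(\frac{2nA-2j}f-b\sigma\Big)-QE\gamma\sigma+2Q\gamma vu'+\Theta'u\,.
$$
Eliminate $\sigma$ by \eqref{s1}. The terms containing $j$ add up to $-2Q\gamma vu'$. Those containing $A$ add up to
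$$
2n(p+1)R\gamma^2\Xi A=2np(p+1)R\gamma^3\Xi\,\omega'-2\gamma\,\Xi\,\Theta u\,.
$$
By \eqref{rel}, everything cancels.

Multiply \eqref{I} by $p\omega$ and \eqref{II} by $u$, and add. All mixed terms drop out, and we obtain \eqref{Jscalar}.

\subsection{Positivity}
By \eqref{rel}, $\Gamma>0$ is equivalent to $fv^2>p\eta$. Let $m=R\sqrt{p\eta}$, which is constant, and let $\Pi=Rfv-m\sqrt f$. We need $\Pi>0$. By \eqref{bg},
$$
\Pi'=nR-\frac m{R\sqrt f}\,\Pi\,.
$$
So $\Pi$ cannot reach zero from above as $\rho$ increases. It is positive for small $\rho$. Indeed, at a horizon $fv>0=f$; at an inner throat end $fv^2\to n+p\eta$; and on the model (v), $m=0$. Hence $\Gamma>0$ on every model.

\end{document}
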